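\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bH}{\mathbf H}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bg}{\mathbf g}
\newcommand{\bk}{\mathbf k}
\newcommand{\tD}{\widetilde\Delta}

\begin{document}

\title{Askey--Wilson quadratic harnesses from a $q$-difference operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bryc and Weso{\l}owski on quadratic harnesses with Askey--Wilson laws. It uses one $q$-difference operator and one Hankel determinant, and needs neither orthogonal polynomials nor an analysis of atoms. We also show that uniqueness requires one-sided regression conditions exactly when the time interval is not $(0,\infty)$.
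\end{abstract}

\maketitle

\section{Introduction}

Harnesses go back to Hammersley \cite{Ham}. Those with quadratic conditional variances were tied to a $q$-commutation equation in \cite{BMW07}, and examples were constructed in \cite{BW05,BMW08}. Bryc and Weso{\l}owski \cite{BW10} obtained a five-parameter family from the orthogonality measures of the Askey--Wilson polynomials \cite{AW}. Their processes have since become a tool for the open exclusion process and the open KPZ equation (see \cite{BW17,Cor}).

The proof in \cite{BW10} starts from the explicit Askey--Wilson law. It locates the atoms of the marginals and checks, case by case, that a transition probability exists from each atom; two cases are written out and the others are omitted. The Chapman--Kolmogorov equations then come from a ${}_4\varphi_3$ connection formula, and the conditional moments from identities between recurrence coefficients. The extension to signed measures in \cite{WWY} also starts from the explicit law.

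In this paper we work in the opposite order. We first define the transition operators on polynomials, in a form that makes the Chapman--Kolmogorov equations and the harness identities immediate. Positivity comes from a single shift identity, which serves twice: it evaluates a Hankel determinant, and it shows that the process never leaves the set where its transitions are positive. This second use replaces the whole analysis of atoms. The outside results needed for Theorem \ref{T1} are the theorems of Hamburger, Weierstrass and Kolmogorov.

Several ingredients are borrowed. The link between conditional variances and $q$-commutation is from \cite{BMW07}, the time change is from \cite{BW10}, and transition operators on polynomials are studied in \cite{BW15}. Formula \eqref{moments} is a form of the matrix ansatz of \cite{DEHP}, which was connected with Askey--Wilson polynomials in \cite{USW} and with these processes in \cite{BW17}. The coefficients in \eqref{H} are those of the Al-Salam--Chihara recurrence, used for the ansatz in \cite{Sas}. The shift identity is an operator version of the familiar shift of a parameter in the Askey--Wilson weight. The determinant is handled by Wilson's method of Gram determinants \cite{Wil} (see also \cite{GITZ}). The last step of the uniqueness proof is the known fact that the relations of the ansatz determine its values \cite{MS,BS}.

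The rest of this section states the results. Section \ref{S2} constructs the Markov process, and Section \ref{S3} proves the two theorems. Section \ref{S4} shows that the uniqueness statement cannot be improved.

\subsection{Quadratic harnesses}
Let $(X_t)$ be a square-integrable process on an open interval $J\subset(0,\infty)$. Denote by $\F_{\le s}$ and $\F_{\ge u}$ the $\sigma$-fields generated by the variables with times in $J$ up to $s$ and from $u$ on, and let $\F_{s,u}=\F_{\le s}\vee\F_{\ge u}$. For $s<t<u$ in $J$ put
\[
\Delta=\frac{X_u-X_s}{u-s},\qquad \tD=\frac{uX_s-sX_u}{u-s},\qquad N=u(1+\sigma s)+\tau-\gamma s .
\]
The conditions of interest, with constants $\eta,\theta,\sigma,\tau,\gamma$, are
\begin{gather}
\E X_t=0,\qquad \E (X_sX_t)=\min\{s,t\},\label{cov}\\
\E(X_t|\F_{s,u})=\frac{u-t}{u-s}X_s+\frac{t-s}{u-s}X_u,\label{LR}\\
\operatorname{Var}(X_t|\F_{s,u})=\frac{(u-t)(t-s)}{N}
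\bigl(1+\theta\Delta+\eta\tD+\tau\Delta^2+\sigma\tD^2-(1-\gamma)\Delta\tD\bigr),\label{QV}
\end{gather}
and the one-sided regressions
\begin{equation}\label{one}
\E(X_t|\F_{\le s})=X_s,\qquad \E(X_s|\F_{\ge t})=\frac st X_t .
\end{equation}
We call a process bounded if each $X_t$ is a bounded random variable.

Fix $-1<q<1$ and numbers $A,B,C,D$ such that each of the pairs $(A,B)$, $(C,D)$ is real or complex conjugate. We abbreviate
\[
a=A+B,\quad p=AB,\quad c=C+D,\quad r=CD,\quad \rho=ABCD,
\]
\[
R=(1-AC)(1-AD)(1-BC)(1-BD),\qquad \kappa=\sqrt{\frac{(1-q)R}{1-q\rho}} .
\]

\begin{theorem}\label{T1}
Assume that $\rho<1$, $q\rho<1$ and
\begin{equation}\label{hyp}
AC,\,AD,\,BC,\,BD,\,qAC,\,qAD,\,qBC,\,qBD\notin[1,\infty).
\end{equation}
Then $R>0$. Let
\[
\eta=-\frac{\kappa}{R}\bigl(a(1+\rho)-2pc\bigr),\qquad
\theta=-\frac{\kappa}{R}\bigl(c(1+\rho)-2ra\bigr),
\]
\[
\sigma=\frac{(1-q)p}{1-q\rho},\qquad \tau=\frac{(1-q)r}{1-q\rho},\qquad \gamma=\frac{q-\rho}{1-q\rho},
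\]
and let $J=(T_0,T_1)$, where $T_0=\max\{0,-r,-\tau\}$ and $1/T_1=\max\{0,-p,-\sigma\}$.
\begin{enumerate}
\item[(i)] The interval $J$ is nonempty, and there is a bounded Markov process $(X_t)_{t\in J}$, with infinitely supported marginals, that satisfies \eqref{cov}--\eqref{one}.
\item[(ii)] Every process on $J$ that has moments of all orders and satisfies \eqref{cov}--\eqref{one} has the same finite-dimensional distributions as $(X_t)$. If $J=(0,\infty)$, assumption \eqref{one} can be dropped.
\end{enumerate}
\end{theorem}

\begin{remark}
The hypotheses and constants are those of \cite[Theorem 1.1]{BW10}, with the endpoints of $J$ in the form given in \cite[Remark 1.4]{BW10}. Part (i) contains the existence statement of that theorem.
\end{remark}

\begin{remark}
In \cite{BW10} uniqueness is asserted without \eqref{one}, among processes with all moments and infinitely supported marginals. It is deduced from a result of \cite{BMW07} about processes on $(0,\infty)$. For $J=(0,\infty)$, part (ii) proves this assertion, with no condition on supports. \emph{For every other $J$ the assertion is false}, as Proposition \ref{P:non} shows. So Theorem \ref{T1} proves it in all the cases where it holds, and corrects it in the rest.
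\end{remark}

\subsection{Askey--Wilson martingale polynomials}
Write $(\alpha)_n=\prod_{k<n}(1-\alpha q^k)$ and $(\alpha,\beta,\dots)_n=(\alpha)_n(\beta)_n\cdots$, where $k$ starts at $0$ and $q^0=1$. Let
\[
\phi_n^A(x;t)=\prod_{k<n}(1-Aq^kx+A^2q^{2k}t),\qquad
I=\Bigl(\max\{0,r,qr\},\frac1{\max\{0,p,qp\}}\Bigr).
\]
For $t\in I$, take the Askey--Wilson polynomial of degree $n$ with parameters $A\sqrt t$, $B\sqrt t$, $C/\sqrt t$, $D/\sqrt t$, evaluate it at $x/(2\sqrt t)$, and multiply it by $t^{n/2}/(pt)_n$. For $Aq\ne0$ the result is
\begin{equation}\label{AW}
w_n(x;t)=\frac{(AC,AD)_n}{A^n}\sum_{k=0}^n\frac{(q^{-n},\rho q^{n-1})_k\,q^k}{(q,AC,AD)_k}\cdot\frac{\phi^A_k(x;t)}{(pt)_k}.
\end{equation}
These polynomials satisfy a three-term recurrence, which also extends them continuously to $Aq=0$; see \cite[(1.15), (1.24)]{AW}. They play no part in the proof of Theorem \ref{T1}, but the construction also gives \cite[Theorem 1.2]{BW10}. (Our $Z_t$ is $\sqrt{1-q}$ times the one in that paper.)

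\begin{theorem}\label{T2}
Under the assumptions of Theorem \ref{T1} there is a Markov process $(Z_t)_{t\in I}$ such that, for $s<t$ and $m\ne n$,
\[
\E\bigl(w_n(Z_t;t)|\F_{\le s}\bigr)=w_n(Z_s;s),\qquad \E\bigl(w_m(Z_t;t)w_n(Z_t;t)\bigr)=0 .
\]
The process $Z_t/\sqrt{1-q}$ satisfies \eqref{LR} and \eqref{QV} with $\eta=\theta=\sigma=\tau=0$ and $\gamma=q$.
\end{theorem}

\section{Construction of the Markov process}\label{S2}

We will often use the bound $vq^k\le\max\{0,v,qv\}$, valid for real $v$ and $k\geq0$.

\subsection{Transition operators}
In this subsection $A,B$ are any complex numbers with real product $p$. Define operators on polynomials by
\[
\bU f(z)=\frac{f(z)-(1-Az)(1-Bz)f(qz)}{z},\qquad \bV f(z)=zf(z),\qquad \bH_t=t\bU+\bV .
\]
Directly from the definition,
\begin{gather}
\bU\bV-q\bV\bU=1-q,\qquad (\bU+p\bV-a)1=0,\label{comm}\\
\bH_tz^n=(1-ptq^n)z^{n+1}+atq^nz^n+t(1-q^n)z^{n-1}.\label{H}
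\end{gather}
Call a real number $t$ \emph{regular} if $ptq^k<1$ for all $k\ge0$. For such $t$, \eqref{H} shows that
\[
\bE_tf=f(\bH_t)1
\]
is a degree-preserving linear bijection. It satisfies $\bE_t1=1$ and $\bE_t\bV=\bH_t\bE_t$. For regular $s,t$ we define
\[
\bP_{s,t}=\bE_s^{-1}\bE_t .
\]
Clearly $\bP_{s,t}1=1$ and $\bP_{s,t}\bP_{t,u}=\bP_{s,u}$. When needed, we show the dependence on $A,B$ by superscripts.

\begin{lemma}[Shift identity]\label{L:shift}
For regular $s,t$, integers $i,j\ge0$ and a polynomial $f$,
\begin{equation}\label{shift}
\bP^{A,B}_{s,t}\bigl[\phi_i^A(\cdot;t)\phi_j^B(\cdot;t)f\bigr](x)
=\frac{(pt)_{i+j}}{(ps)_{i+j}}\,\phi_i^A(x;s)\phi_j^B(x;s)\,\bigl(\bP_{s,t}^{Aq^i,Bq^j}f\bigr)(x).
\end{equation}
\end{lemma}

\begin{proof}
The definition of $\bU$ gives $\bU^{A,B}[(1-Az)f]=(1-Az)\bU^{Aq,B}f$, so the same holds for $\bH_t$. By \eqref{H}, $(1-A\bH_t+A^2t)1=(1-pt)(1-Az)$. Therefore
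\[
\bE_t^{A,B}\bigl[\phi_1^A(\cdot;t)f\bigr]=(1-pt)(1-Az)\,\bE_t^{Aq,B}f .
\]
Compare this with the same formula at time $s$, applied to $\bP^{Aq,B}_{s,t}f$. This gives \eqref{shift} for $(i,j)=(1,0)$. The case $(0,1)$ is symmetric, and the general case follows by iteration.
\end{proof}

\subsection{Transition probabilities}
From now on $(A,B)$ is real or conjugate, so $\bP_{s,t}$ preserves real polynomials. Put
\[
g_n(x;s)=\phi^A_n(x;s)\phi_n^B(x;s),\qquad S_s=\{x\in\mathbb R: g_n(x;s)\ge0\text{ for all }n\}.
\]
Call $(s,t)$ \emph{admissible} if $s,t$ are regular and $t>sq^k$ for all $k\ge 0$. We allow $s$ to be negative.

\begin{lemma}\label{L:pos}
If $(s,t)$ is admissible and $x\in S_s$, then there is a unique probability measure $P_{s,t}(x,dy)$ such that $\int f(y)P_{s,t}(x,dy)=(\bP_{s,t}f)(x)$ for all polynomials $f$. Its support is bounded, locally uniformly in $(s,t,x)$. The support is infinite if $g_n(x;s)>0$ for all $n$.
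\end{lemma}

\begin{proof}
Let $L(f)=(\bP_{s,t}f)(x)$.

\emph{Hankel determinants.} We claim that
\begin{equation}\label{hankel}
\det\bigl[L(y^{i+j})\bigr]_{i,j=0}^n=K_n(p,s,t)\prod_{k=1}^ng_k(x;s),
\end{equation}
where $K_0=1$ and
\begin{equation}\label{K}
K_n(p,s,t)=\frac{(q)_n}{(ps)_n}\left(\frac{(1-pt)(t-s)}{(1-ps)(1-qps)}\right)^{n}K_{n-1}(qp,qs,t).
\end{equation}
Both sides of \eqref{hankel} are continuous in $A,B,q$, so we may assume $pq\neq0$. Then $\phi^A_i$ and $\phi_i^B$ have degree $i$, and the product of their leading coefficients is $p^iq^{i(i-1)}$. By \eqref{shift},
\[
L(\phi_i^A\phi_j^B)=\phi_i^A(x;s)\,\frac{(pt)_{i+j}}{(ps)_{i+j}}\,\phi_j^B(x;s).
\]
Hence \eqref{hankel} holds with $K_n=h_n(pt,ps)/\lambda_n(p)$, where
\[
h_n(\alpha,\beta)=\det\left[\frac{(\alpha)_{i+j}}{(\beta)_{i+j}}\right]_{i,j=0}^n,\qquad \lambda_n(p)=\prod_{i=1}^np^iq^{i(i-1)} .
\]
In $h_n$, for $i=n,\dots,1$, subtract from row $i$ the preceding row multiplied by $(1-\alpha q^{i-1})/(1-\beta q^{i-1})$. Entry $(i,j)$ becomes
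\[
\frac{(\alpha-\beta)q^{i-1}(1-q^j)}{1-\beta q^{i-1}}\cdot\frac{(\alpha)_{i+j-1}}{(\beta)_{i+j}},
\]
which is zero for $j=0$. Expanding along that column,
\[
h_n(\alpha,\beta)=q^{n(n-1)/2}\frac{(q)_n}{(\beta)_n}\left(\frac{(1-\alpha)(\alpha-\beta)}{(1-\beta)(1-q\beta)}\right)^nh_{n-1}(q\alpha,q^2\beta).
\]
Since $\lambda_n(p)=p^nq^{n(n-1)/2}\lambda_{n-1}(qp)$, this is \eqref{K}.

\emph{Positivity.} Admissibility is preserved when $(p,s)$ is replaced by $(qp,qs)$, so \eqref{K} gives $K_n>0$. If all $g_n(x;s)$ are positive, then \eqref{hankel} shows that $L(f^2)>0$ for all real $f\ne0$. Otherwise let $n$ be the first index with $g_n(x;s)=0$, say $\phi_n^A(x;s)=0$. Then $L$ is positive definite on polynomials of degree less than $n$. The last factor of $\phi^A_n(x;s)$ vanishes, so $Aq^{n-1}\ne0$ and $\phi=\phi_n^A(\cdot;t)$ has degree $n$. By \eqref{shift}, $L$ vanishes on multiples of $\phi$, and, being real, on multiples of $\bar\phi$. If $f_0$ is the remainder of a real polynomial $f$ on division by $\phi$, then $L(f^2)=L(f_0\bar f_0)\ge0$. In both cases Hamburger's theorem represents $L$ by a probability measure, whose support is infinite in the first case.

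\emph{Boundedness.} The functional $\Lambda_{s,x}(f)=(\bE_s^{-1}f)(x)$ satisfies
\begin{equation}\label{left}
\Lambda_{s,x}(\bH_sf)=x\Lambda_{s,x}(f).
\end{equation}
With $f=z^n$, this and \eqref{H} give a recurrence for $\Lambda_{s,x}(z^n)$. Its coefficients are bounded, and $\inf_n(1-psq^n)>0$. So $|\Lambda_{s,x}(z^n)|\le M^n$ for some $M\geq1$. By \eqref{H} again, $\bH_t$ multiplies the sum of the moduli of the coefficients of a polynomial by at most a constant $M'$. Thus $|L(y^n)|=|\Lambda_{s,x}(\bH_t^n1)|\le(MM')^n$, and $M,M'$ can be chosen locally uniformly. Any measure with these moments is carried by $[-MM',MM']$, so it is unique.
\end{proof}

The next lemma takes the place of the case analysis in \cite[Proposition 3.3]{BW10}.

\begin{lemma}\label{L:supp}
If $(s,t)$ is admissible and $x\in S_s$, then $P_{s,t}(x,S_t)=1$.
\end{lemma}

\begin{proof}
Fix $n$. For a real polynomial $f$, \eqref{shift} gives
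\[
\int g_n(y;t)f(y)^2P_{s,t}(x,dy)=\frac{(pt)_{2n}}{(ps)_{2n}}\,g_n(x;s)\,\bigl(\bP^{Aq^n,Bq^n}_{s,t}f^2\bigr)(x).
\]
The right-hand side is nonnegative. This is trivial if $g_n(x;s)=0$. Otherwise $g_m^{Aq^n,Bq^n}(x;s)=g_{n+m}(x;s)/g_n(x;s)\ge0$ for all $m$, and Lemma \ref{L:pos} applies to the pair $(Aq^n,Bq^n)$. Now let $f^2$ approach $\max\{-g_n(\cdot;t),0\}$ uniformly on the support. It follows that $g_n(y;t)\ge0$ almost everywhere.
\end{proof}

\subsection{The auxiliary process}\label{S:Z}
Assume the hypotheses of Theorem \ref{T1}. We start the process from the point $c=C+D$ at time $r=CD$.

Since $\rho,q\rho,q^2\rho<1$, the interval $I$ is nonempty. All points of $\{r\}\cup I$ are regular, and all pairs $s<t$ from this set are admissible. Moreover,
\[
g_n(c;r)=(AC,AD,BC,BD)_n>0 .
\]
Indeed, the real factors are positive by \eqref{hyp}, and the others come in conjugate pairs. In particular $c\in S_r$ and $R=g_1(c;r)>0$.

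The moments of $P_{s,t}(x,\cdot)$ are polynomials in $x$ and the supports are locally bounded, so this measure is weakly continuous in $x\in S_s$. By Lemma \ref{L:supp} it is a Markov kernel from $S_s$ to $S_t$. The identity $\bP_{s,t}\bP_{t,u}=\bP_{s,u}$ says that the two sides of the Chapman--Kolmogorov equation have equal moments. They have bounded supports, so they are equal. Kolmogorov's theorem now gives a Markov process $(Z_t)_{t\in I}$ with transitions $P_{s,t}$ and marginals $P_{r,t}(c,\cdot)$. These marginals have bounded infinite supports.

Let $\Lambda=\Lambda_{r,c}$. Since $\bE_t\bV\bE_t^{-1}=\bH_t$, for $t_1\le\dots\le t_n$ in $I$ we have
\begin{equation}\label{moments}
\E(Z_{t_1}\cdots Z_{t_n})=\bigl(\bP_{r,t_1}\bV\bP_{t_1,t_2}\bV\cdots\bP_{t_{n-1},t_n}\bV1\bigr)(c)=\Lambda(\bH_{t_1}\cdots\bH_{t_n}1).
\end{equation}

\section{Conditional moments and uniqueness}\label{S3}

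\subsection{Time-ordered moments}
In this subsection the five constants are arbitrary, and $J\subset(0,\infty)$ is any open interval on which $N\neq0$. In the free real algebra $\mathcal A$ with generators $\bx,\by$, put $\bz_t=t\bx+\by$ and
\[
\bg=\bx\by-\gamma\by\bx-1-\theta\bx-\eta\by-\tau\bx^2-\sigma\by^2 .
\]
We say that a linear functional $\psi$ on $\mathcal A$ \emph{represents} $(X_t)$ if $\psi(1)=1$ and
\[
\E(X_{t_1}\cdots X_{t_n})=\psi(\bz_{t_1}\cdots\bz_{t_n})\qquad\text{for }t_1\le\dots\le t_n\text{ in }J.
\]
Consider the conditions, for all $\ba,\bb\in\mathcal A$,
\begin{gather}
\psi(\ba\bg\bb)=0,\label{bulk}\\
\psi(\ba\bx)=\psi(\by\bb)=0.\label{bdry}
\end{gather}

\begin{lemma}\label{L:dict}
\textup{(i)} If a bounded process is represented by $\psi$ satisfying \eqref{bulk}, then \eqref{LR} and \eqref{QV} hold. If $\psi$ also satisfies \eqref{bdry}, then \eqref{cov} and \eqref{one} hold.

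\textup{(ii)} A process with moments of all orders that satisfies \eqref{cov}--\eqref{one} is represented by some $\psi$ satisfying \eqref{bulk} and \eqref{bdry}.
\end{lemma}

\begin{proof}
Fix $s<t<u$. For a polynomial $F$ in $X_s,X_t,X_u$, let $[F]\in\mathcal A$ be obtained by replacing each $X_s^iX_t^jX_u^k$ with $\bz_s^i\bz_t^j\bz_u^k$. Put
\[
W=X_t-t\Delta-\tD,\qquad
G=\frac{NW^2}{(u-t)(t-s)}-\bigl(1+\theta\Delta+\eta\tD+\tau\Delta^2+\sigma\tD^2-(1-\gamma)\Delta\tD\bigr).
\]
Together, \eqref{LR} and \eqref{QV} say that $\E(W|\F_{s,u})=\E(G|\F_{s,u})=0$. We have $[\Delta]=\bx$, $[\tD]=\by$ and $[W]=0$. Let $\bk=(\bx\by-\by\bx)/(u-s)$. From $\bz_s\bz_t-\bz_t\bz_s=(s-t)(\bx\by-\by\bx)$ we get
\[
[\Delta^2]=\bx^2+\bk,\quad[\tD^2]=\by^2+su\bk,\quad[\Delta\tD]=\by\bx-s\bk,\quad[W^2]=(u-t)(t-s)\bk .
\]
As $N-\tau-\sigma su-(1-\gamma)s=u-s$, it follows that $[G]=\bg$.

Let $\xi$ be a product of variables of the process with times at most $s$, and $\zeta$ a product with times at least $u$. Let $\ba,\bb$ be the corresponding time-ordered products of the $\bz$'s. If $\psi$ represents the process, then
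\begin{equation}\label{dict}
\begin{aligned}
\E(\xi W\zeta)&=0,&\E(\xi G\zeta)&=\psi(\ba\bg\bb),\\
\E\bigl(\xi(X_u-X_s)\bigr)&=(u-s)\psi(\ba\bx),\qquad&\E\bigl((uX_s-sX_u)\zeta\bigr)&=(u-s)\psi(\by\bb).
\end{aligned}
\end{equation}

(i) For a bounded process, monomials suffice to test conditional expectations. So \eqref{dict} gives \eqref{LR} and \eqref{QV} from \eqref{bulk}, and \eqref{one} from \eqref{bdry}. Under \eqref{bdry}, $\psi(\bz_t)=0$, and $\psi(\bg)=0$ reduces to $\psi(\bx\by)=1$. Thus $\psi(\bz_s\bz_t)=s$, which proves \eqref{cov}.

(ii) By \eqref{LR}, on the convex open set $\{t_1<\dots<t_n\}\subset J^n$ the function $\E(X_{t_1}\cdots X_{t_n})$ is affine in each variable. It is therefore a multi-affine polynomial on each box in this set, and by connectedness it is a single such polynomial. Its $2^n$ coefficients define $\psi$ on the words of length $n$.

The formula extends to equal times by continuity. Indeed, $(X_t)$ is a martingale, so its $L_k$ norms are locally bounded. It is $L_2$-continuous by \eqref{cov}, hence $L_k$-continuous for every $k$. So $\psi$ represents $(X_t)$. Finally, the time-ordered products with times in any given interval span $\mathcal A$, so \eqref{dict} gives \eqref{bulk} and \eqref{bdry}.
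\end{proof}

\subsection{Proofs of Theorems \ref{T1} and \ref{T2}}
We change generators in $\mathcal A$ by
\begin{equation}\label{gen}
\kappa\bx=\bU+p\bV-a,\qquad\kappa\by=\bV+r\bU-c,
\end{equation}
where for the moment $\bU,\bV$ are free symbols. With $a'=a-pc$ and $c'=c-ra$, the inverse change is
\[
(1-\rho)\bU=\kappa(\bx-p\by)+a',\qquad(1-\rho)\bV=\kappa(\by-r\bx)+c' .
\]
Multiplying out, and using $(1-\rho)^2-a'c'=R$, we get
\begin{align}
(1-\rho)^2\bigl(\bU\bV-q\bV\bU-(1-q)\bigr)
&=\kappa^2\bigl((1-q\rho)\bx\by-(q-\rho)\by\bx-(1-q)(r\bx^2+p\by^2)\bigr)\notag\\
&\qquad+(1-q)\bigl(\kappa(c'-ra')\bx+\kappa(a'-pc')\by-R\bigr)\notag\\
&=\kappa^2(1-q\rho)\,\bg ,\label{rel}
\end{align}
where $\bg$ has the constants of Theorem \ref{T1}.

\begin{proof}[Proof of Theorem \ref{T1}(i)]
The map $h(t)=(t-r)/(1-pt)$ is increasing on $\{t:pt<1\}$, and it sends $0,r,qr$ to $-r,0,-\tau$. Likewise $1/h(1/v)=(v-p)/(1-rv)$ is increasing on $\{v:rv<1\}$ and sends $0,p,qp$ to $-p,0,-\sigma$. Hence $h(I)=J$, and $J$ is nonempty. The inverse map is $T(t)=(t+r)/(1+pt)$, and $1+pt>0$ on $J$. For $s<u$ in $J$,
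\[
N=\frac{(1+ps)(1+pu)\bigl(T(u)-qT(s)\bigr)}{1-q\rho}>0 .
\]
Define
\begin{equation}\label{X}
X_t=\frac{(1+pt)Z_{T(t)}-at-c}{\kappa},\qquad t\in J.
\end{equation}
This is a bounded Markov process with infinitely supported marginals.

Let $\mathcal A$ act on polynomials through the operators $\bU,\bV$ of Section \ref{S2}, and put $\psi(\ba)=\Lambda(\ba1)$. By \eqref{gen}, $\kappa\bz_t$ acts as $(1+pt)\bH_{T(t)}-at-c$. So $\psi$ represents $(X_t)$, by \eqref{moments}. By \eqref{comm} and \eqref{rel}, $\bg$ acts as zero and $\bx1=0$. Since $\kappa\by$ acts as $\bH_r-c$, \eqref{left} gives $\psi(\by\bb)=0$. Thus \eqref{bulk} and \eqref{bdry} hold, and Lemma \ref{L:dict}(i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
By Lemma \ref{L:dict}(ii), the second process is represented by some $\psi'$ satisfying \eqref{bulk} and \eqref{bdry}. Let $\delta=\psi-\psi'$, so $\delta(1)=0$. Suppose that $\delta$ vanishes on all words in $\bU,\bV$ of length less than $n$. By \eqref{bulk} and \eqref{rel}, replacing $\bU\bV$ by $q\bV\bU$ in a word of length $n$ does not change the value of $\delta$. So it is enough to consider words with every $\bV$ on the left. For $i+j=n-1$, condition \eqref{bdry} with $\ba=\bb=\bV^i\bU^j$ gives
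\[
\delta(\bV^i\bU^{j+1})+pq^j\,\delta(\bV^{i+1}\bU^j)=0,\qquad
rq^i\,\delta(\bV^i\bU^{j+1})+\delta(\bV^{i+1}\bU^j)=0 .
\]
The determinant is $1-\rho q^{n-1}>0$, so both values are zero. By induction $\delta=0$. The two processes have the same mixed moments and one of them is bounded, so their finite-dimensional distributions agree.

If $J=(0,\infty)$, then by \eqref{cov} we have $X_u/u\to0$ in $L_2$ as $u\to\infty$, and $X_s\to0$ in $L_2$ as $s\to0$. Condition \eqref{LR} on $\F_{\le s}$ and let $u\to\infty$; then condition it on $\F_{\ge u}$ and let $s\to0$. This gives \eqref{one}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $(Z_t)$ from Section \ref{S:Z}. The last assertion follows from \eqref{comm}, \eqref{moments} and Lemma \ref{L:dict}(i), with $\bx,\by$ acting as $\bU/\sqrt{1-q}$, $\bV/\sqrt{1-q}$.

The other two assertions are identities between polynomials whose coefficients are continuous in the parameters, so we may assume $Aq\neq0$. By \eqref{shift}, $\phi_k^A(Z_t;t)/(pt)_k$ is a martingale with mean $(AC,AD)_k/(\rho)_k$. Its coefficient in \eqref{AW} does not depend on $t$, so $w_n(Z_t;t)$ is a martingale. The $q$-Chu--Vandermonde sum \cite[(II.6)]{GR},
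\[
\sum_{k=0}^n\frac{(q^{-n},b)_k}{(q,\rho)_k}q^k=\frac1{(\rho)_n}\prod_{j<n}(b-\rho q^j),
\]
with $b=\rho q^{n-1}$ shows that $\E w_n(Z_t;t)=0$ for $n\ge1$. By the three-term recurrence, $x^mw_n$ is a combination of $w_{n-m},\dots,w_{n+m}$. Hence $\E(Z_t^mw_n(Z_t;t))=0$ for $m<n$.
\end{proof}

\section{Concluding observations}\label{S4}

If $T_0>0$, conditions \eqref{cov}--\eqref{QV} fix only two moments of the law from which the process starts at time $T_0$. The simplest example is $q=A=B=0$, $C=-D=1$, with $J=(1,\infty)$. Here $S_0=\mathbb R$, so the kernels $P_{s,t}$ can be started at time $0$ from any bounded law. Whenever that law has mean $0$ and variance $1$, the process $X_t=Z_{t-1}$ satisfies \eqref{cov}--\eqref{QV}. The same thing happens in general.

\begin{proposition}\label{P:non}
Under the assumptions of Theorem \ref{T1}, suppose that $J\ne(0,\infty)$. Then there are infinitely many bounded Markov processes on $J$, with distinct laws and infinitely supported marginals, that satisfy \eqref{cov}--\eqref{QV}.
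\end{proposition}

\begin{proof}
We have $r<0$ or $p<0$. The time inversion $X_t\mapsto tX_{1/t}$ preserves \eqref{cov} and \eqref{LR} and exchanges $(\eta,\sigma)$ with $(\theta,\tau)$ in \eqref{QV}. This amounts to exchanging $(A,B)$ with $(C,D)$. So we may assume $r<0$, and then $C,D$ are real. Let $s=\max\{0,qr\}$ be the left endpoint of $I$. The pair $(s,t)$ is admissible for every $t\in I$. Put $x_1=C+s/C$ and $x_2=D+s/D$.

We first check that all $g_n(\cdot;s)$ are positive on a common neighborhood $O$ of the segment joining $x_1$ and $x_2$. Let $A,B$ be real. At $x_1$ the factor $1-Aq^kx+A^2q^{2k}s$ equals $(1-ACq^k)(1-Aq^ks/C)$, which is positive by \eqref{hyp} because $s/C\in\{0,qD\}$. The same holds at $x_2$, and for $B$. The factors are affine in $x$ and tend to $1$ locally uniformly as $k\to\infty$, so $O$ exists. If $A$ is not real, then $g_n=|\phi_n^A|^2$. No factor vanishes at a real $x$, since a nonreal root $\omega=Aq^k$ of $1-x\omega+s\omega^2$ would give $psq^{2k}=s|\omega|^2=1$.

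Next let $m=\Lambda(\bH_s1)$ and $v=\Lambda(\bH_s^21)-m^2$. These are the limits of the mean and variance of $Z_t$ as $t\downarrow s$. From \eqref{H}, \eqref{left} and the case $n=1$ of \eqref{hankel},
\[
m=\frac{a's+c'}{1-\rho},\qquad v=\frac{(1-q)R(s-r)(1-ps)}{(1-\rho)^2(1-q\rho)}>0 .
\]
We have $(1-\rho)(m-x_1)=(1-AC)(1-BC)(r-s)/C$, and similarly for $x_2$. Hence
\[
(m-x_1)(m-x_2)+v=\frac{R(s-r)(s-qr)}{r(1-\rho)(1-q\rho)}\le0 .
\]
For $\ell>0$, let $\mu_\ell$ be the law on the two points $m+\ell$ and $m-v/\ell$ that has mean $m$. Its variance is $v$, and its third central moment $v(\ell-v/\ell)$ is strictly increasing in $\ell$. By the last inequality, both atoms lie in the segment when $\ell=\max\{x_1,x_2\}-m$. So they lie in $O$ for all nearby $\ell$.

For such $\ell$, start the kernels of Section \ref{S2} at time $s$ from $\mu_\ell$. By Lemmas \ref{L:pos} and \ref{L:supp}, this gives a bounded Markov process on $I$ with infinitely supported marginals. It satisfies \eqref{moments} with $\Lambda$ replaced by $\Lambda_\ell=\int\Lambda_{s,x}\,\mu_\ell(dx)$. Transform it by \eqref{X}. The functional $\ba\mapsto\Lambda_\ell(\ba1)$ represents the result and satisfies \eqref{bulk}, so \eqref{LR} and \eqref{QV} hold. Since $\Lambda_\ell=\Lambda$ on polynomials of degree at most two, \eqref{cov} holds as well. Finally, $\bP_{s,t}$ preserves degrees, so different values of $\ell$ give different third moments.
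\end{proof}

\end{document}
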